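\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=450pt,heightrounded]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title{An obstacle problem for electrical flows and dimension-free localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Send a unit current between the endpoints of a random edge of a graph. How far can it spread? The known answers bound its $\ell^1$-norm by the logarithm of the number of vertices. We give an answer that does not depend on the graph: on average, at most $2/t$ of the other edges carry a current of size $t$ or more. The constant $2$ is the best possible. It follows that the $\ell^q$-norm of the current is bounded on average for every $q>1$, which was previously known uniformly over graphs only for $q\ge2$. The estimate holds for arbitrary conductances and extends to infinite unimodular networks. The proof compares the current with the solutions of two obstacle problems and controls the error through their dual problems. The same method gives a sharp bound for the mixed second derivative of the Green function of a closed manifold, with no dependence on curvature or dimension.
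\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Outline}
This paper concerns the localization problem for electrical flows, which asks how concentrated the current between two adjacent vertices must be. Schild, Rao and Srivastava \cite{SRS} and Gurel-Gurevich, Nachmias and Sachdeva \cite{GNS} proved estimates that grow with the size of the graph. We settle the dimension-free form of the problem, by proving a weak-type inequality with the optimal constant. Along the way we show that the potential of a typical edge is well approximated by a function of small support. We then carry the argument over to Riemannian manifolds.

\subsection{Localization of currents}
It helps to begin in $\R^d$. The field of a dipole has size comparable to $|x|^{-d}$, so the set where it exceeds $t$ has measure comparable to $1/t$. The field is therefore in weak $L^1$, and away from the pole it is in $L^q$ exactly when $q>1$. The same law holds on a regular tree, for a quite different reason. There the current is divided evenly among all the edges at a given distance, so $k$ edges carry a current of order $1/k$ each. We ask whether this law holds in every network.

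Let $(V,E)$ be a finite connected graph with $n\ge2$ vertices and with conductances $c_e>0$. Give each edge $e$ an orientation, from $e^-$ to $e^+$. Let $u_e$ be the potential of a unit current that enters at $e^+$ and leaves at $e^-$. The symmetric \emph{transfer current matrix} is
\begin{equation}\label{eq:Pi}
\Pi(e,f):=\sqrt{c_ec_f}\,\big(u_e(f^+)-u_e(f^-)\big).
\end{equation}
When $c\equiv1$, the number $|\Pi(e,f)|$ is the current through $f$. The matrix $\Pi$ is an orthogonal projection of rank $n-1$. Hence its rows have $\ell^2$-norm at most one, and $\sum_e\Pi(e,e)=n-1$, which is Foster's theorem \cite{Foster}.

For exponents below two, the geometry of the graph matters. When $c\equiv1$, the current is the mean of a random path $\gamma_e$ from $e^+$ to $e^-$ along which the potential decreases, and
\[
\mathbb P(f\in\gamma_e)=|\Pi(e,f)|;
\]
see \cite[Section 3.1]{LP}. The $\ell^1$-norm of a row is thus the expected length of such a path. It was shown in \cite{SRS} that the average of this length over $e$ is $O(\log^2n)$, and that the same bound holds for the operator norm of the matrix $|\Pi|$ of absolute values. Both bounds were improved to $O(\log n)$ in \cite{GNS}, and this order is optimal.

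H\"older's inequality turns the bound of \cite{GNS} into $|E|^{-1}\sum_{e,f}|\Pi(e,f)|^q=O((\log n)^{2-q})$ for $1<q<2$. Markov's inequality shows that $O(t^{-1}\log n)$ edges carry a current of at least $t$, on average. To our knowledge these were the best general estimates. They give nothing for infinite graphs, and they do not tell whether the logarithm can come from currents of a single order of magnitude. Our main theorem removes the dependence on $n$.

\begin{theorem}\label{thm:main}
Let $(V,E,c)$ be a finite connected network. For every $\mu\colon E\to[0,\infty)$,
\begin{equation}\label{eq:main}
\sum_{\substack{e,f\in E\\ e\ne f}}\min\big\{\Pi(e,f)^2,\ \mu_e\mu_f\big\}\le 2\sum_{e\in E}\mu_e .
\end{equation}
The constant $2$ cannot be lowered.
\end{theorem}

The weights $\mu$ need not be related to the conductances. Constant weights already give the following.

\begin{corollary}\label{cor:main}
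In every finite connected network the following hold.
\begin{enumerate}
\item For every $t>0$,
\[
\frac1{|E|}\,\#\{(e,f):e\ne f,\ |\Pi(e,f)|\ge t\}\le\frac2t .
\]
\item For every $1<q<2$,
\[
\frac1{|E|}\sum_{e,f}|\Pi(e,f)|^q\le\frac q{q-1}.
\]
\item For every $0<t\le1$,
\[
\frac1{|E|}\sum_{|\Pi(e,f)|\ge t}|\Pi(e,f)|\le\log\frac1t+3 .
\]
In particular, if $c\equiv1$ and $e$ is a uniformly random edge, then the path $\gamma_e$ contains in expectation at most $\log(1/t)+3$ edges that carry a current of at least $t$.
\end{enumerate}
\end{corollary}

\begin{remark}
The question of a dimension-free estimate is the one that remains after \cite{SRS,GNS}, but we have not seen it printed as a formal conjecture. The logarithmic bound itself is due to \cite{GNS}. We recover it from Theorem \ref{thm:main} in Corollary \ref{cor:log}. The average over $e$ cannot be removed, because a single row may be as spread out as its $\ell^2$-norm permits; see Example \ref{ex:theta}.
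\end{remark}

\begin{example}\label{ex:complete}
In the complete graph with $c\equiv1$, each of the $2(n-2)$ edges adjacent to $e$ carries the current $1/n$. With $t=1/n$, the two sides of Corollary \ref{cor:main}(1) are $2(n-2)$ and $2n$. So the constant $2$ is optimal there, and hence also in Theorem \ref{thm:main}.
\end{example}

The estimate remains meaningful on infinite networks. There $\Pi$ denotes the wired transfer current matrix. It is defined in Section \ref{sec:prelim}, together with unimodularity.

\begin{theorem}\label{thm:infinite}
Let $(V,E,c,o)$ be a unimodular random rooted network that is almost surely infinite, and suppose that $\Ex[\deg o]<\infty$. Then for every $t>0$,
\[
\Ex\sum_{e\ni o}\sum_{f\ne e}\min\{\Pi(e,f)^2,t^2\}\le2t\,\Ex[\deg o].
\]
\end{theorem}

These results touch on several lines of research.
\begin{itemize}
\item By the transfer current theorem \cite{BP,BLPS}, the events that two distinct edges $e$ and $f$ lie in the weighted uniform spanning tree have covariance $-\Pi(e,f)^2$. So in any finite network, an edge has on average at most $2\delta^{-1/2}$ other edges with which this covariance is $-\delta$ or less. Theorem \ref{thm:infinite} gives the corresponding statement for the wired spanning forest.
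\item Up to the conductances, $\Pi$ is the mixed second difference of the Green function. For stationary, uniformly elliptic coefficients in dimension $d$, this quantity decays on average like $|x-y|^{-d}$; see \cite{DD,MO,CGO}. Theorem \ref{thm:infinite} does not give decay in the distance. It gives the distribution function that such decay would imply, and it needs no ellipticity and no moment of the conductances. It applies, for instance, to every Cayley graph and to infinite percolation clusters in it.
\item The $\ell^1$ localization bound is used to build oblivious routings from electrical flows \cite{SRS,Routing}. Corollary \ref{cor:main} shows where its logarithm comes from: each dyadic range of currents contributes at most a constant.
\end{itemize}

\subsection{The obstacle problem and its dual}
We now describe the proof. Let $L$ be the Laplacian and $\En$ the Dirichlet energy of the network, and fix a capacity $m(z)>0$ at each vertex $z$. For a vertex $x$, consider the convex problem
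\begin{equation}\label{eq:primal}
\min\Big\{\tfrac12\En(v)+\sum_zm(z)v(z)-v(x):\ v\ge0\Big\}.
\end{equation}
Its dual problem asks for the flow of least energy that carries a unit mass away from $x$ and leaves at most $m(z)$ at each $z$. If $v_x$ solves \eqref{eq:primal}, the optimal flow leaves the distribution $\nu_x=\delta_x-Lv_x$. This is the partial balayage of a point mass \cite{GS}, known on graphs as the divisible sandpile \cite{LevP}.

The dual constraint is saturated wherever $v_x>0$, and we use this twice. First, it forces $v_x$ to have small support. Second, it gives the monotonicity inequality $\la\nu_x-\nu_y,v_x-v_y\ra\ge0$. That inequality bounds the energy of $u_e-(v_{e^+}-v_{e^-})$ by a quantity that involves only the edge $e$. These quantities can be summed over all edges by Foster's theorem. We obtain the following result.

\begin{theorem}\label{thm:local}
Let $(V,E,c)$ be a finite connected network and let $1\le k<n$. There are functions $v_x\ge0$, $x\in V$, each supported on a connected set of at most $k$ vertices, such that
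\[
\sum_{e\in E}c_e\,\En\big(u_e-(v_{e^+}-v_{e^-})\big)\le\frac nk-1 .
\]
\end{theorem}

The order $n/k$ is optimal; see Example \ref{ex:cycle}. Thus $\Pi$ is the sum of a sparse matrix and a matrix of small Hilbert--Schmidt norm. Such a splitting gives \eqref{eq:main} with a larger constant. To reach the constant $2$, we apply it after subdividing each edge into many parts.

The monotonicity inequality is classical in the theory of variational inequalities \cite{KS}. The idea of proving a weak-type bound with an obstacle problem, in place of the Calder\'on--Zygmund decomposition, appears in the work of Ouyang, Spector and Stockdale on the Riesz transform \cite{OSS}. Here it cannot work for one source at a time, as Example \ref{ex:theta} shows. The additional step is to compare the obstacle problems at neighbouring vertices and to sum the errors by a trace identity.

\subsection{Green functions on manifolds}
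Let $M$ be a closed connected Riemannian manifold, and let $\sigma$ be a measure on $M$ with a smooth positive density. Let $G$ be the Green function of the weighted Laplacian of $(M,\sigma)$. For $x\neq y$, write $|\nabla_x\nabla_yG|$ for the Hilbert--Schmidt norm of its mixed second derivative.

\begin{theorem}\label{thm:manifold}
For every $t>0$,
\[
\iint_{M\times M}\min\big\{|\nabla_x\nabla_yG|^2,t^2\big\}\,d\sigma\,d\sigma\le2t\,\sigma(M).
\]
In particular, the set where $|\nabla_x\nabla_yG|\ge t$ has measure at most $2\sigma(M)/t$. No constant smaller than $2$ makes the first inequality true in all dimensions.
\end{theorem}

The theorem covers the operator $-\operatorname{div}(A\nabla\,\cdot\,)$ on a torus for any smooth symmetric positive definite matrix field $A$. For this, take the metric $A^{-1}$ and Lebesgue measure. The bound then concerns $A(x)^{1/2}\nabla_x\nabla_yG\,A(y)^{1/2}$ and does not involve the ellipticity ratio.

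\subsection{Structure of paper}
Section \ref{sec:prelim} fixes the notation and records how $\Pi$ behaves under subdivision. The obstacle problem and its dual are treated in Section \ref{sec:obstacle}. In Section \ref{sec:approx} we estimate the error of the local approximation and prove Theorem \ref{thm:local}. Theorems \ref{thm:main} and \ref{thm:infinite} and Corollary \ref{cor:main} are proved in Section \ref{sec:main}. Section \ref{sec:examples} contains the examples. Theorem \ref{thm:manifold} is proved in Section \ref{sec:manifold}, which does not rely on the earlier sections.

\section{Preliminaries}\label{sec:prelim}

\subsection{Networks}
A \emph{network} $(V,E,c)$ is a connected, locally finite graph with at least one edge, together with conductances $c\colon E\to(0,\infty)$. The graph may be finite or infinite. It may have multiple edges, but it has no loops. We write $e\ni x$ if $x$ is an endpoint of $e$. For functions $g,h$ on $V$, put
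\[
\nabla g(e):=g(e^+)-g(e^-),\qquad \En(g,h):=\sum_ec_e\nabla g(e)\nabla h(e),\qquad \En(g):=\En(g,g),
\]
and
\[
Lg(x):=\sum_{e\ni x}c_e\big(g(x)-g(y_e)\big),
\]
where $y_e$ is the endpoint of $e$ other than $x$. With $\la g,h\ra:=\sum_xg(x)h(x)$, we have $\la Lg,h\ra=\En(g,h)$ whenever $g$ or $h$ has finite support. In particular $\sum_xLg(x)=0$ if $g$ has finite support. For a function $m$ on a set and a subset $A$, we write $m(A):=\sum_{z\in A}m(z)$.

\subsection{The transfer current matrix}
Put $dg(e):=\sqrt{c_e}\,\nabla g(e)$, so that $\|dg\|^2_{\ell^2(E)}=\En(g)$. Let $\mathcal S\subset\ell^2(E)$ be the closure of the set of all $dg$ with $g$ finitely supported. Let $\Pi$ be the orthogonal projection onto $\mathcal S$. For an infinite network this is the wired transfer current matrix \cite{BLPS,LP}. The numbers $|\Pi(e,f)|$ do not depend on the orientation of the edges.

In a finite network $Lu_e=\delta_{e^+}-\delta_{e^-}$, so $\la\sqrt{c_e}\,du_e,dg\ra=dg(e)$ for all $g$. Hence $\Pi(e,\cdot)=\sqrt{c_e}\,du_e$, which is \eqref{eq:Pi}. Moreover $\mathcal S$ has dimension $n-1$, and so
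\begin{equation}\label{eq:Foster}
\sum_{e,f}\Pi(e,f)^2=\sum_e\Pi(e,e)=n-1 .
\end{equation}
In any network, the identity $\Pi^2=\Pi$ gives
\begin{equation}\label{eq:row}
\sum_{f\ne e}\Pi(e,f)^2=\Pi(e,e)\big(1-\Pi(e,e)\big)\le\tfrac14 .
\end{equation}
Since $\Pi(e,\cdot)\in\mathcal S$ represents the functional $dg\mapsto dg(e)$, we also have
\begin{equation}\label{eq:square}
\big\|\Pi(e,\cdot)-\sqrt{c_e}\,dg\big\|^2=\Pi(e,e)-2c_e\nabla g(e)+c_e\En(g)
\end{equation}
for all finitely supported $g$. The infimum of the left side over such $g$ is zero.

\subsection{Subdivision}
Let $N\ge2$. The \emph{subdivided network} is obtained by replacing each edge $e$ with a path
\[
e^-=e^0,\ e^1,\ \dots,\ e^N=e^+ .
\]
The new edge $e_i$ is oriented from $e^{i-1}$ to $e^i$ and has conductance $Nc_e$. We denote the transfer current matrix of the subdivided network by $\Pi_N$.

\begin{lemma}\label{lem:subdivision}
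If $e\ne f$, then $\Pi_N(e_i,f_j)=\Pi(e,f)/N$ for all $i,j$. Moreover,
\[
\sum_{i=1}^N\Pi_N(e_i,e_i)=N-1+\Pi(e,e).
\]
\end{lemma}

\begin{proof}
A vector $a\in\ell^2(E)$ is orthogonal to $\mathcal S$ if and only if $\la a,d\delta_x\ra=0$ for all $x$. Define a linear isometry $\iota$ by $(\iota a)(e_i):=a(e)/\sqrt N$. In the subdivided network, the orthogonality conditions at the new vertices say that a vector lies in the range of $\iota$. The conditions at the old vertices then say that it equals $\iota a$ with $a\perp\mathcal S$. Therefore $I-\Pi_N=\iota(I-\Pi)\iota^*$. In other words, $(I-\Pi_N)(e_i,f_j)=(I-\Pi)(e,f)/N$ for all $e,f,i,j$. Both claims follow.
\end{proof}

\subsection{Unimodular networks}
A random network with a root $o$ is \emph{unimodular} \cite{AL} if
\begin{equation}\label{eq:MTP}
\Ex\sum_{y}\varphi(o,y)=\Ex\sum_y\varphi(y,o)
\end{equation}
for every nonnegative measurable function $\varphi$ of a network and two of its vertices that is invariant under isomorphisms. We need the following substitute for \eqref{eq:Foster}. It is a form of the known fact that the wired spanning forest has expected degree two \cite{BLPS,AL}. We include a proof.

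\begin{lemma}\label{lem:degree}
In a unimodular random network, $\Ex\sum_{e\ni o}\Pi(e,e)\le2$.
\end{lemma}

\begin{proof}
Let $\lambda>0$. Complete the finitely supported functions with respect to the quadratic form $\En_\lambda(g):=\En(g)+\lambda\la g,g\ra$. Let $G_\lambda(x,\cdot)$ be the element that represents evaluation at $x$. Then $G_\lambda$ is symmetric, and $G_\lambda(x,\cdot)$ is the unique minimizer of $\frac12\En_\lambda(g)-g(x)$. Truncating the minimizer to $[0,G_\lambda(x,x)]$ does not increase this functional. Hence $0\le G_\lambda(x,y)\le G_\lambda(x,x)$.

For $e\ni x$ put $a_\lambda(x,e):=c_e(G_\lambda(x,x)-G_\lambda(x,y_e))\ge0$. Testing with $\delta_x$ gives
\[
\sum_{e\ni x}a_\lambda(x,e)=1-\lambda G_\lambda(x,x)\le1 .
\]
On the other hand,
\[
a_\lambda(e^-,e)+a_\lambda(e^+,e)=c_e\sup_g\big\{2\nabla g(e)-\En_\lambda(g)\big\},
\]
where $g$ ranges over the finitely supported functions. By \eqref{eq:square}, the right side increases to $\Pi(e,e)$ as $\lambda\downarrow0$. By \eqref{eq:MTP}, the expected sum of the left side over $e\ni o$ equals $2\,\Ex\sum_{e\ni o}a_\lambda(o,e)$, which is at most $2$. Monotone convergence finishes the proof.
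\end{proof}

\section{The obstacle problem and its dual}\label{sec:obstacle}

In this section and the next, we fix a network and a function $m\colon V\to(0,\infty)$ such that
\begin{equation}\label{eq:m}
\inf_Vm>0\quad\text{and}\quad m(V)>1 .
\end{equation}
The second condition follows from the first when $V$ is infinite.

\begin{proposition}\label{prop:obstacle}
For every $x\in V$ there is a unique finitely supported function $v_x\ge0$ such that $\nu_x:=\delta_x-Lv_x$ satisfies
\begin{equation}\label{eq:KKT}
\nu_x\le m\ \text{ on }V\quad\text{and}\quad\nu_x=m\ \text{ on }\supp v_x .
\end{equation}
It has the following properties.
\begin{enumerate}
\item $\nu_x$ is a probability measure, and $m(\supp v_x)\le1$.
\item The support of $v_x$ is either empty, or connected and contains $x$. The maximum of $v_x$ is attained at $x$.
\item For all $x,y\in V$ we have $\la\nu_x-\nu_y,v_x-v_y\ra\ge0$.
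\end{enumerate}
\end{proposition}

\begin{proof}
We first derive (1) and (2) for any finitely supported $v\ge0$ such that $\nu:=\delta_x-Lv$ equals $m$ on $\supp v$.

If $v(z)=0$, then $Lv(z)\le0$ and so $\nu(z)\ge0$. Thus $\nu\ge0$ everywhere. Since $\nu(V)=1$, we get $m(\supp v)=\nu(\supp v)\le1$. This is (1).

Let $A$ be a connected component of $\supp v$, and let $z$ be a point where $v|_A$ is largest. The function $v$ vanishes at the neighbours of $z$ that lie outside $A$. Hence $Lv(z)\ge0$, and
\[
\delta_x(z)=m(z)+Lv(z)>0 .
\]
So $z=x$, and (2) follows.

We turn to existence. Let $J$ be the functional in \eqref{eq:primal}. Suppose first that $V$ is finite, and let $v\ge0$ have minimum $a$. By connectedness, $v(x)-a\le C\En(v)^{1/2}$ with $C$ independent of $v$. Therefore
\[
J(v)\ge\tfrac12\En(v)-C\En(v)^{1/2}+(m(V)-1)a .
\]
So $J$ is coercive on the cone $\{v\ge0\}$, and it has a minimizer $v$ there. The partial derivative of $J$ at $v$ with respect to $v(z)$ is $m(z)-\nu(z)$. It is nonnegative, and it vanishes if $v(z)>0$. This is \eqref{eq:KKT}.

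If $V$ is infinite, let $\Lambda$ be the ball about $x$ of radius $1+1/\inf m$ in the graph distance. We minimize $J$ over the nonnegative functions supported in $\Lambda$. A minimizer $v$ exists because $\En$ is positive definite on the functions supported in the finite set $\Lambda$. As before, $\nu\le m$ on $\Lambda$ and $\nu=m$ on $\supp v$. By (1) and (2), the support of $v$ is empty or is a connected set containing $x$ with at most $1/\inf m$ vertices. All its neighbours therefore lie in $\Lambda$. So $\nu=0$ outside $\Lambda$, and \eqref{eq:KKT} holds.

For (3), note that $\nu_x=m\ge\nu_y$ on $\supp v_x$. Hence $\la\nu_x-\nu_y,v_x\ra\ge0$. Adding the same inequality with $x$ and $y$ interchanged gives (3).

Finally, suppose that $v$ and $v'$ both satisfy \eqref{eq:KKT} for the same $x$. The argument for (3) gives $\En(v-v')=-\la\nu-\nu',v-v'\ra\le0$, so $v-v'$ is constant. By (1) and \eqref{eq:m}, both functions have minimum zero. Hence $v=v'$.
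\end{proof}

\begin{remark}
The measure $\nu_x$ solves the dual problem described in the introduction. Indeed, let $v'$ be finitely supported and suppose that $\nu':=\delta_x-Lv'\le m$. Then \eqref{eq:KKT} gives
\[
\En(v')-\En(v_x)\ge2\En(v'-v_x,v_x)=2\la\nu_x-\nu',v_x\ra\ge0 .
\]
Thus \eqref{eq:KKT} is the complementary slackness condition of the two problems.
\end{remark}

\section{Approximation of currents by local potentials}\label{sec:approx}

For an edge $e$ put $g_e:=v_{e^+}-v_{e^-}$. The error made in replacing the potential of $e$ by $g_e$ is measured by
\begin{equation}\label{eq:R}
R(e,f):=\Pi(e,f)-\sqrt{c_ec_f}\,\nabla g_e(f).
\end{equation}
For $e\ni x$ we also put
\[
\alpha(x,e):=c_e\big(v_x(x)-v_x(y_e)\big).
\]
This is the mass that the optimal flow from $x$ sends out through $e$.

\begin{proposition}\label{prop:error}
The numbers $\alpha(x,e)$ are nonnegative. For every vertex $x$ and every edge $e$,
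\begin{align}
\sum_{f\ni x}\alpha(x,f)&\ge1-m(x),\label{eq:alpha}\\
\sum_fR(e,f)^2&\le\Pi(e,e)-\alpha(e^-,e)-\alpha(e^+,e).\label{eq:error}
\end{align}
\end{proposition}

\begin{proof}
Nonnegativity follows from Proposition \ref{prop:obstacle}(2). The sum in \eqref{eq:alpha} equals $Lv_x(x)=1-\nu_x(x)$, and $\nu_x(x)\le m(x)$ by \eqref{eq:KKT}.

We have $Lg_e=\delta_{e^+}-\delta_{e^-}-(\nu_{e^+}-\nu_{e^-})$. So Proposition \ref{prop:obstacle}(3) gives
\[
\En(g_e)=\nabla g_e(e)-\la\nu_{e^+}-\nu_{e^-},g_e\ra\le\nabla g_e(e).
\]
Inserting this in \eqref{eq:square}, we obtain
\[
\sum_fR(e,f)^2\le\Pi(e,e)-c_e\nabla g_e(e).
\]
It remains to observe that
\[
c_e\nabla g_e(e)=c_e\big(v_{e^+}(e^+)-v_{e^+}(e^-)\big)+c_e\big(v_{e^-}(e^-)-v_{e^-}(e^+)\big)=\alpha(e^+,e)+\alpha(e^-,e).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take $m\equiv1/k$. Then \eqref{eq:m} holds, and by Proposition \ref{prop:obstacle} each $v_x$ is supported on a connected set of at most $k$ vertices. By \eqref{eq:Pi} and \eqref{eq:R}, we have $c_e\En(u_e-g_e)=\sum_fR(e,f)^2$. Sum \eqref{eq:error} over $e$, and use \eqref{eq:Foster} and \eqref{eq:alpha}:
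\[
\sum_ec_e\En(u_e-g_e)\le(n-1)-\sum_x\sum_{e\ni x}\alpha(x,e)\le(n-1)-n\Big(1-\frac1k\Big)=\frac nk-1.\qedhere
\]
\end{proof}

\section{Localization of currents}\label{sec:main}

The finite and the infinite theorem follow from one inequality, which holds for each edge separately. Besides the terms of \eqref{eq:main}, it contains terms that cancel when we sum over the edges or take expectations.

\subsection{An inequality for one edge}

\begin{proposition}\label{prop:edge}
Let $(V,E,c)$ be a network and let $N\ge5$. Suppose that $\mu\colon E\to(0,\infty)$ satisfies $\inf\mu>0$ and $\mu(E)>1$. Then there are numbers $\beta(x,e)\ge0$, defined for $e\ni x$, such that for every vertex $x$,
\begin{equation}\label{eq:beta}
\sum_{e\ni x}\beta(x,e)\ge1-\frac1{2N}\sum_{e\ni x}\mu_e,
\end{equation}
and for every edge $e$,
\begin{equation}\label{eq:edge}
\Big(1-\frac4N\Big)\sum_{f\ne e}\min\{\Pi(e,f)^2,\mu_e\mu_f\}+\beta(e^-,e)+\beta(e^+,e)\le2\mu_e+\Pi(e,e).
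\end{equation}
The numbers $\beta(x,e)$ are determined by the unoriented network, $\mu$ and $N$.
\end{proposition}

\begin{proof}
We work in the subdivided network, with the capacities
\[
m(e^i):=\frac{\mu_e}N\quad(1\le i\le N-1),\qquad m(x):=\frac1{2N}\sum_{e\ni x}\mu_e\quad(x\in V).
\]
Their total is $\mu(E)$, so \eqref{eq:m} holds. Let $v$, $R$ and $\alpha$ be the objects of Sections \ref{sec:obstacle} and \ref{sec:approx} for this network. Define
\[
\beta(e^-,e):=\alpha(e^-,e_1)\quad\text{and}\quad\beta(e^+,e):=\alpha(e^+,e_N).
\]
Then \eqref{eq:beta} is \eqref{eq:alpha} at the old vertices. Now fix an edge $e$. For $f\ne e$ put
\[
D(f):=\sum_{i,j=1}^NR(e_i,f_j)^2 .
\]
Let $n_i(f)$ be the number of vertices among $f^1,\dots,f^{N-1}$ at which $v_{e^i}$ is positive, and put
\[
\theta(f):=\frac1{N^2}\sum_{i=1}^{N-1}n_i(f).
\]

\smallskip
\emph{Step 1: the total error.} We sum \eqref{eq:error} over $e_1,\dots,e_N$. By Lemma \ref{lem:subdivision}, the diagonal entries of $\Pi_N$ contribute $N-1+\Pi(e,e)$. By \eqref{eq:alpha}, the two terms $\alpha$ at each of the vertices $e^1,\dots,e^{N-1}$ add up to at least $1-\mu_e/N$. The two remaining terms $\alpha$ are $\beta(e^-,e)$ and $\beta(e^+,e)$. Hence
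\begin{equation}\label{eq:step1}
\sum_{f\ne e}D(f)\le\Pi(e,e)+\mu_e-\beta(e^-,e)-\beta(e^+,e).
\end{equation}

\smallskip
\emph{Step 2: the total support.} For each $i$, Proposition \ref{prop:obstacle}(1) gives
\[
\sum_{f\ne e}n_i(f)\frac{\mu_f}N\le m(\supp v_{e^i})\le1 .
\]
Therefore
\begin{equation}\label{eq:step2}
\sum_{f\ne e}\theta(f)\mu_f\le1 .
\end{equation}

\smallskip
\emph{Step 3: off the support, the current is part of the error.} We claim that for every $f\ne e$,
\begin{equation}\label{eq:step3}
D(f)\ge\Big(1-\frac4N-\theta(f)\Big)\Pi(e,f)^2 .
\end{equation}
Write $W(i,j):=\nabla v_{e^i}(f_j)$. By Lemma \ref{lem:subdivision} and \eqref{eq:R},
\begin{equation}\label{eq:telescoping}
R(e_i,f_j)=\frac{\Pi(e,f)}N-N\sqrt{c_ec_f}\,\big(W(i,j)-W(i-1,j)\big).
\end{equation}
For fixed $j$, let $z_j$ be the number of indices $i\in\{1,\dots,N-1\}$ with $W(i,j)=0$. Suppose that $z_j\ge2$, and let $i_1<i_2$ be the smallest and the largest of these indices. When we sum \eqref{eq:telescoping} over $i_1<i\le i_2$, the terms $W$ cancel, and we get $(i_2-i_1)\Pi(e,f)/N$. By the Cauchy--Schwarz inequality,
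\[
\sum_{i=1}^NR(e_i,f_j)^2\ge(i_2-i_1)\frac{\Pi(e,f)^2}{N^2}\ge(z_j-1)\frac{\Pi(e,f)^2}{N^2}.
\]
The resulting inequality is trivially true when $z_j\le1$.

Next we bound $\sum_jz_j$ from below. Fix $1\le i\le N-1$. The zeros of $v_{e^i}$ among $f^1,\dots,f^{N-1}$ are consecutive. Otherwise $\supp v_{e^i}$ would have a component inside the path of $f$. That component would not contain $e^i$, contrary to Proposition \ref{prop:obstacle}(2). There are $N-1-n_i(f)$ such zeros, so $W(i,j)=0$ for at least $N-2-n_i(f)$ values of $j$. It follows that
\[
\sum_{j=1}^N(z_j-1)\ge(N-1)(N-2)-N^2\theta(f)-N\ge N^2\Big(1-\frac4N-\theta(f)\Big).
\]
This proves \eqref{eq:step3}.

\smallskip
\emph{Step 4.} Let $b:=\min\{\Pi(e,f)^2,\mu_e\mu_f\}$. By \eqref{eq:step3} we have $(1-4/N-\theta(f))\,b\le D(f)$. This also holds if the first factor is negative, since $D(f)\ge0$. Consequently
\[
\Big(1-\frac4N\Big)b\le D(f)+\theta(f)\mu_e\mu_f .
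\]
Summing over $f\ne e$ and using \eqref{eq:step1} and \eqref{eq:step2}, we obtain \eqref{eq:edge}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By continuity we may assume that $\mu>0$. If $\mu(E)\le1$, the left side of \eqref{eq:main} is at most $\mu(E)^2\le\mu(E)$. Suppose that $\mu(E)>1$, and sum \eqref{eq:edge} over all edges. By \eqref{eq:beta}, the terms $\beta$ add up to at least $n-\mu(E)/N$. With \eqref{eq:Foster} we get
\[
\Big(1-\frac4N\Big)\sum_{e\ne f}\min\{\Pi(e,f)^2,\mu_e\mu_f\}\le2\mu(E)+(n-1)-n+\frac{\mu(E)}N .
\]
Letting $N\to\infty$ gives \eqref{eq:main}. The constant is optimal by Example \ref{ex:complete}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Apply Proposition \ref{prop:edge} with $\mu\equiv t$. The numbers $\beta(x,e)$ are invariant under isomorphisms. They are measurable, because each $v_x$ is the unique minimizer of a finite-dimensional problem on a ball of fixed radius. By \eqref{eq:MTP} and \eqref{eq:beta},
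\[
\Ex\sum_{e\ni o}\big(\beta(e^-,e)+\beta(e^+,e)\big)=2\,\Ex\sum_{e\ni o}\beta(o,e)\ge2-\frac tN\,\Ex[\deg o].
\]
Sum \eqref{eq:edge} over $e\ni o$, take expectations, and use Lemma \ref{lem:degree}. This gives
\[
\Big(1-\frac4N\Big)\Ex\sum_{e\ni o}\sum_{f\ne e}\min\{\Pi(e,f)^2,t^2\}\le\Big(2+\frac1N\Big)t\,\Ex[\deg o].
\]
Let $N\to\infty$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Theorem \ref{thm:main} with $\mu\equiv t$ says that
\[
\Phi(t):=\frac1{|E|}\sum_{e\ne f}\min\{\Pi(e,f)^2,t^2\}\le2t .
\]
Each pair counted in (1) contributes $t^2$ to the sum. This proves (1).

For $0\le a\le1$ and $1<q<2$, direct integration gives
\[
a^q=\frac{q(2-q)}2\int_0^1\min\{a^2,t^2\}\,t^{q-3}\,dt+\frac q2\,a^2 .
\]
Apply this to $a=|\Pi(e,f)|$ for $e\ne f$. Since $q(2-q)\le1$, the integrals contribute at most $|E|/(q-1)$ in total. By \eqref{eq:row}, the remaining terms of the row $e$, including the diagonal one, add up to at most
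\[
\Pi(e,e)\big(1-\Pi(e,e)\big)+\Pi(e,e)\le1 .
\]
This proves (2).

For $t\le a\le1$ we have
\[
2a=t+a^2+\int_t^1\min\{a^2,s^2\}\,\frac{ds}{s^2}.
\]
Sum this over the pairs $e\ne f$ with $a=|\Pi(e,f)|\ge t$, and divide by $2|E|$. By (1), \eqref{eq:row} and the bound on $\Phi$, the result is at most $1+\frac18+\log(1/t)$. The diagonal adds at most $1$. This proves (3).
\end{proof}

The same computations apply in the setting of Theorem \ref{thm:infinite}, with the average $|E|^{-1}\sum_e$ replaced by $\Ex[\deg o]^{-1}\,\Ex\sum_{e\ni o}$. In particular, on every infinite Cayley graph the rows of $\Pi$ belong to weak $\ell^1$, with a bound that depends only on the degree.

General weights $\mu$ give the operator norm estimate of \cite{GNS}.

\begin{corollary}\label{cor:log}
In a finite network with $n$ vertices, the matrix $|\Pi|$ has norm at most $\log n+2$ on $\ell^2(E)$.
\end{corollary}

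\begin{proof}
The matrix is symmetric and has nonnegative entries. So it suffices to bound its quadratic form at a unit vector $w\ge0$. Put
\[
\Psi(t):=\sum_{e\ne f}\min\{\Pi(e,f)^2,t^2w_e^2w_f^2\}.
\]
Then $\Psi(t)\le\min\{t^2,2t,n\}$, by Theorem \ref{thm:main} with $\mu=tw^2$ and by \eqref{eq:Foster}. For $a,b\ge0$ we have $\int_0^\infty\min\{a^2,t^2b^2\}t^{-2}\,dt=2ab$. Splitting the integral at $2$ and at $n$, we get
\[
\sum_{e\ne f}w_ew_f|\Pi(e,f)|=\frac12\int_0^\infty\frac{\Psi(t)}{t^2}\,dt\le\frac12\Big(2+2\log\frac n2+1\Big)\le\log n+1 .
\]
The diagonal adds at most $1$.
\end{proof}

\section{Sharpness of the estimates}\label{sec:examples}

All conductances in this section are equal to one.

\begin{example}[Regular trees]
Consider the $\Delta$-regular tree with $\Delta\ge3$. Here $\Pi(e,e)=2/\Delta$. For each $k\ge1$, the $2(\Delta-1)^k$ edges at distance $k$ from $e$ in the line graph carry the current
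\[
t_k:=\frac{\Delta-2}{\Delta}\,(\Delta-1)^{-k}.
\]
Summing two geometric series gives
\[
\sum_{f\ne e}\min\{\Pi(e,f)^2,t_k^2\}=2t_k-\frac{2(\Delta-1)}{\Delta-2}\,t_k^2 .
\]
So the constant in Theorem \ref{thm:infinite} is optimal on each of these trees. Their rows are not in $\ell^1$.
\end{example}

\begin{example}[The order $1/(q-1)$]
For every $r$ there is a finite connected cubic graph of girth greater than $2r+1$ \cite{ES}. Fix an edge $e$ and $1\le k\le r$. On each side of $e$, the $2^k$ edges at distance $k$ carry a net current of $1-\Pi(e,e)$. By \eqref{eq:Foster}, the average of $1-\Pi(e,e)$ over $e$ is at least $1/3$. Two applications of Jensen's inequality give
\[
\frac1{|E|}\sum_{e,f}|\Pi(e,f)|^q\ge2\cdot3^{-q}\sum_{k=1}^r2^{-k(q-1)}\xrightarrow{r\to\infty}\frac{2\cdot3^{-q}}{2^{q-1}-1}.
\]
As $q\downarrow1$, the limit is asymptotic to $\frac2{3\log2}\cdot\frac1{q-1}$, and $\frac2{3\log2}>0.96$. Thus Corollary \ref{cor:main}(2) has the right order of growth.
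\end{example}

\begin{example}[A single row]\label{ex:theta}
Join two vertices by an edge $e$ and also by $k$ disjoint paths of length $k$. Half of the current uses $e$, and each of the other $k^2$ edges carries $t=1/(2k)$. So $1/(4t^2)$ edges other than $e$ carry the current $t$. This is the largest number that \eqref{eq:row} allows. For every $q<2$, the $\ell^q$-norm of this row tends to infinity with $k$.
\end{example}

\begin{example}[Cycles]\label{ex:cycle}
Orient the cycle of length $n$ consistently. If $g$ is nonconstant and is supported on at most $2k$ vertices, then $\nabla g$ has sum zero and is supported on $J$ edges, where $2\le J\le4k$. Hence $\En(g)\ge\frac J{J-1}\nabla g(e)^2$, and so
\[
2\nabla g(e)-\En(g)\le1-\frac1J\le1-\frac1{4k}.
\]
The last bound is also true for constant $g$. Since $\Pi(e,e)=1-1/n$, identity \eqref{eq:square} gives $\En(u_e-g)\ge\frac1{4k}-\frac1n$. Therefore the sum in Theorem \ref{thm:local} is at least $\frac n{4k}-1$ for any choice of functions supported on at most $k$ vertices each.
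\end{example}

\section{Green functions on manifolds}\label{sec:manifold}

In this section $\En(g,h):=\int_M\la\nabla g,\nabla h\ra\,d\sigma$, and $L$ is the associated nonnegative operator on $L^2(\sigma)$. Let $p_\tau$ be its heat kernel; see \cite{Grig}. For $\epsilon\ge0$ put
\[
G_\epsilon(x,y):=\int_\epsilon^\infty\Big(p_\tau(x,y)-\frac1{\sigma(M)}\Big)\,d\tau .
\]
Then $G_0=G$ off the diagonal. For $\epsilon>0$ the function $G_\epsilon$ is smooth and symmetric, and
\begin{equation}\label{eq:Geps}
L_xG_\epsilon=L_yG_\epsilon=p_\epsilon-\frac1{\sigma(M)} .
\end{equation}
Away from the diagonal, $p_\tau$ and its derivatives tend to zero locally uniformly as $\tau\to0$. Hence $\nabla_x\nabla_yG_\epsilon\to\nabla_x\nabla_yG$ there as $\epsilon\to0$.

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
If $t\sigma(M)\le1$, the integral is at most $t^2\sigma(M)^2\le t\sigma(M)$. So we assume that $t\sigma(M)>1$. By Fatou's lemma it suffices to prove the inequality for $G_\epsilon$ with $\epsilon>0$. Write
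\[
\rho_x:=p_\epsilon(x,\cdot)\quad\text{and}\quad\gamma_x:=G_\epsilon(x,\cdot).
\]
Note that $\rho_x\ge0$ and $\int\rho_x\,d\sigma=1$.

\smallskip
\emph{Step 1: the obstacle problem.} Let $v_x$ minimize
\[
\tfrac12\En(v,v)+\int(t-\rho_x)v\,d\sigma
\]
over the nonnegative $v\in H^1(M)$. The Poincar\'e inequality and the assumption $t\sigma(M)>1$ make this functional coercive on that cone, so a minimizer exists. Define a linear functional on $H^1(M)$ by
\[
\nu_x(\varphi):=\int\rho_x\varphi\,d\sigma-\En(v_x,\varphi).
\]
Minimality gives $\nu_x(\varphi-v_x)\le t\int(\varphi-v_x)\,d\sigma$ for all $\varphi\ge0$. It follows that
\begin{equation}\label{eq:KKT2}
\nu_x(\varphi)\le t\int\varphi\,d\sigma\ \text{ for all }\varphi\ge0,\quad\text{and}\quad\nu_x(v_x)=t\int v_x\,d\sigma .
\end{equation}
Choosing $\varphi=v_x-\min\{v_x,\delta\}$ with $\delta>0$ in the minimality condition, we get
\[
t\int\min\{v_x,\delta\}\,d\sigma\le\nu_x\big(\min\{v_x,\delta\}\big)\le\delta .
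\]
Divide by $\delta$ and let $\delta\to0$. This gives
\begin{equation}\label{eq:support2}
\sigma(\{v_x>0\})\le\frac1t .
\end{equation}

\smallskip
\emph{Step 2: the error.} Let $H$ be the Hilbert space $H^1(M)/\R$ with inner product $\En$. Put $h_x:=\gamma_x-v_x\in H$. By \eqref{eq:Geps},
\begin{equation}\label{eq:h}
\En(h_x,\varphi)=\nu_x(\varphi)-\frac1{\sigma(M)}\int\varphi\,d\sigma .
\end{equation}
For $x,x'\in M$, it follows from \eqref{eq:h} and \eqref{eq:KKT2} that
\[
\En(h_x-h_{x'},v_x-v_{x'})=(\nu_x-\nu_{x'})(v_x-v_{x'})\ge0 .
\]
Therefore
\begin{equation}\label{eq:firm}
\|h_x-h_{x'}\|_H^2\le\la h_x-h_{x'},\gamma_x-\gamma_{x'}\ra_H .
\end{equation}
The map $x\mapsto\gamma_x$ is smooth. So \eqref{eq:firm} shows that $x\mapsto h_x$ is a Lipschitz map from $M$ to $H$. By Rademacher's theorem for maps into a Hilbert space, it is differentiable almost everywhere.

At a point of differentiability, apply \eqref{eq:firm} along each vector of an orthonormal basis of $T_xM$ and add the results. This gives $|Dh|^2\le\la Dh,D\gamma\ra$, with the Hilbert--Schmidt norm and inner product. Now integrate by parts in $x$, and use \eqref{eq:Geps}, \eqref{eq:h} and \eqref{eq:KKT2}:
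\begin{equation}\label{eq:error2}
\int_M|Dh|^2\,d\sigma\le\int_M\En(h_x,\rho_x)\,d\sigma(x)=\int_M\nu_x(\rho_x)\,d\sigma(x)-1\le t\sigma(M).
\end{equation}

\smallskip
\emph{Step 3: conclusion.} The map $x\mapsto\nabla v_x=\nabla\gamma_x-\nabla h_x$ is Lipschitz, with values in the space of square integrable vector fields. Let $W(x,y)$ be a jointly measurable representative of $\nabla v_x(y)$, and put $Z:=\{W\ne0\}$. The gradient of a Sobolev function vanishes almost everywhere on its zero set. So \eqref{eq:support2} gives
\[
(\sigma\otimes\sigma)(Z)\le\frac{\sigma(M)}t .
\]
In local coordinates, the components of $W$ have square integrable weak derivatives in $x$, given by the derivative of this Lipschitz map. By Fubini's theorem, $W(\cdot,y)$ is a Sobolev function for almost every $y$. Using the same fact about zero sets, we find that $\nabla_xW=0$ almost everywhere outside $Z$. Hence $\nabla_x\nabla_yG_\epsilon=\nabla_y(Dh_x)$ almost everywhere outside $Z$. With \eqref{eq:error2} we conclude that
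\[
\iint\min\{|\nabla_x\nabla_yG_\epsilon|^2,t^2\}\,d\sigma\,d\sigma\le t^2(\sigma\otimes\sigma)(Z)+\int_M|Dh|^2\,d\sigma\le2t\sigma(M).
\]

\smallskip
\emph{Step 4: the constant.} Let $M=\R^d/\mathbb Z^d$ with $d\ge2$, equipped with Lebesgue measure. Near the diagonal, $G$ differs from the Euclidean fundamental solution by a smooth function. The Hessian of the fundamental solution at $z$ is
\[
-\frac1{d\,\omega_d|z|^d}\Big(I-d\,\frac{z\otimes z}{|z|^2}\Big),
\]
where $\omega_d$ is the volume of the unit ball. The matrix in brackets has Hilbert--Schmidt norm $\sqrt{d(d-1)}$. Thus
\[
|\nabla_x\nabla_yG|=\frac{\kappa_d}{\omega_d|x-y|^d}+O(1),\qquad\kappa_d:=\sqrt{1-\frac1d}.
\]
In the variable $s=\omega_d|x-y|^d$ we have $\int_0^\infty\min\{\kappa_d^2/s^2,t^2\}\,ds=2\kappa_dt$. A bounded perturbation of $|\nabla_x\nabla_yG|$ changes the square root of the integral in the theorem by $O(1)$. So that integral equals $(2\kappa_d+o(1))\,t$ as $t\to\infty$. Since $\kappa_d\to1$ as $d\to\infty$, the constant $2$ cannot be lowered.
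\end{proof}

\end{document}
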